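# Lost Arms and Sharp Minimax Constants in Stochastic Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax regret of the stochastic $K$-armed bandit over $T$ rounds has order $\sqrt{KT}$, but its leading constant has remained unknown. We determine this constant for high-probability regret. For bounded or Gaussian rewards with noise level $\sigma$, the best guarantee that holds with probability $1-\delta$ is
$$(1+o(1))\,\sigma\sqrt{2(K-1)T\ln(1/\delta)}$$
over long horizons, whenever $K\to\infty$ or $\delta\to0$. A greedy index policy attains it. With many arms, we also show that the minimax simple regret is $(1+o(1))\,\sigma\sqrt{K/(eT)}$. For expected regret, we confine the many-arm constant to $[0.902,\,1.06]$ but do not determine it. The upper bounds adapt an idea from social learning in search markets: whether an option is abandoned depends only on its own stream of feedback.

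## 1 Introduction

A learner who chooses repeatedly among $K$ options of unknown quality must spend some rounds on inferior ones. Over $T$ rounds, the worst-case cost of doing so has order $\sqrt{KT}$ (Auer et al., 2002; Audibert and Bubeck, 2009). Many policies attain this order, so the order alone cannot rank them. Nor does it say how much must actually be lost. Both questions call for the leading constant.

As an example, consider a platform that routes a million visitors among a hundred vendors and earns one unit per satisfied visitor. It wants to limit its regret with 99% confidence. The bound of Lee and Oh (2026) guarantees a regret of about 30,000. Our finite-sample bound for the same family of policies is below 17,300. Its leading term, about 15,100, is asymptotically the best that any policy can achieve.

Our starting point is the study of consumer search by Lucier et al. (2026). Their consumers visit firms in order of an index, and a firm is *lost* once its index falls to zero. Drawing each firm's feedback in advance turns this into a threshold crossing in that firm's own stream, so firms are lost independently. We apply this idea at all thresholds at once and let the horizon select the relevant one.

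**Our contributions** concern three standard criteria. Below, $\sigma=1/2$ for rewards in $[0,1]$, and $\sigma$ is the standard deviation for Gaussian rewards.

**High-probability regret.** Our main result, Theorem 5.1, gives matching upper and lower bounds of $\sigma\sqrt{2(K-1)T\ln(1/\delta)}$. It covers every fixed confidence level as $K$ grows, every fixed $K\ge2$ as $\delta$ vanishes, and the regimes in between.

**Simple regret.** If only a final recommendation matters, the minimax expected loss with many arms is asymptotically $\sigma\sqrt{K/(eT)}$ (Theorem 6.1).

**Expected regret.** With many arms, the minimax expected regret lies asymptotically between $0.902\,\sigma\sqrt{KT}$ and $1.06\,\sigma\sqrt{KT}$ (Theorem 6.3). Here we fall short of an exact answer, by a factor below $1.18$.

**Roadmap.** Section 2 sets up the model and Section 3 gives the policy. Section 4 describes its behavior in terms of streams. Section 5 contains the main result, and Section 6 treats the other two criteria. Section 7 lists what remains open. All proofs are in the appendices.

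**Related Work.** Work on minimax constants goes back to the two-armed problem (Vogel, 1960; Bather, 1983). Sharp two-armed results include those of Kobzar and Kohn (2022) for symmetric Bernoulli arms and Adusumilli (2022) for simple regret.

For general $K$ and bounded rewards, the best earlier bound on expected regret that we know is $\sqrt{2KT}\approx2.83\,\sigma\sqrt{KT}$ (Lattimore and Szepesvári, 2019; Zimmert and Lattimore, 2019). It holds even for adversarial rewards. Recommending the arm of a random round converts it into simple regret $2.83\,\sigma\sqrt{K/T}$ (Bubeck et al., 2011), against our constant $e^{-1/2}\approx0.607$. The textbook lower bound on expected regret has constant $1/8$ (Lattimore and Szepesvári, 2020, Exercise 15.2). Chapter 17 of that book gives high-probability lower bounds without sharp constants.

The policy we analyze is not new. Simchi-Levi et al. (2022, 2023) use bonuses inversely proportional to the number of pulls to obtain light regret tails. Lee and Oh (2025, 2026) develop such bonuses under the name *quasi-optimism*. The closest result to ours is the bandit theorem of Lee and Oh (2026), which after tuning gives $\sigma\sqrt{6KT\ln(4/\delta)}+K$. Proposition 5.2(a) tightens that bound. Zhou et al. (2026) analyze a family containing this policy, for a fixed number of Bernoulli arms, through the running minima of the indices. They derive instance-wise estimates of its expected regret. Boundary-crossing analyses of greedy rules also appear in Bayati et al. (2020) and Li et al. (2023).

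Three further ideas are borrowed. The two-sample tests of Robbins and Siegmund (1974) suggested the proof of Proposition 5.2(b). The random shortlist and final comparison in Algorithm 2 follow Hassidim et al. (2020). Lemma 6.2 uses the data-processing method of Garivier et al. (2019).

## 2 Model and Preliminaries

**Arms and rewards.** There are $K\ge2$ arms and $T>K$ rounds. An *instance* assigns each arm $j$ a reward distribution with mean $\mu_j$. The *gap* of arm $j$ is $\Delta_j=\max_i\mu_i-\mu_j$.

**Definition 2.1.** The *bounded class* consists of all instances with rewards in $[0,1]$, and for it we set $\sigma=1/2$. The *Gaussian class* consists of all instances with rewards $\mathcal N(\mu_j,\sigma^2)$ and $\mu_j\in[0,1]$, for a fixed known $\sigma>0$.

Each of our theorems holds for each of the two classes.

**Timing.** A policy knows $K$, $T$ and the class. Play proceeds as follows.

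- (P1) Each arm $j$ receives a hidden *stream* $X_{j,1},X_{j,2},\dots$ of draws from its distribution. All draws are independent.
- (P2) In round $t$, the policy pulls an arm $A_t$, chosen from past observations and private randomness.
- (P3) The policy observes the first unread entry of that arm's stream.

Let $N_j$ be the total number of pulls of arm $j$. Write $S_j(n)=\sum_{i\le n}X_{j,i}$ and $\xi_j(n)=S_j(n)-n\mu_j$.

**Performance criteria.** The *regret* is the random variable $R=\sum_j\Delta_jN_j$. A policy may also recommend an arm $\hat J$ after round $T$. Define
$$
\begin{aligned}
\mathtt{Tail}(K,T,\delta)&=\inf\{r:\text{some policy has }\Pr[R>r]\le\delta\text{ on every instance}\},\\
\mathtt{Simple}(K,T)&=\inf_{\text{policy}}\ \sup_{\text{instance}}\mathbb E[\Delta_{\hat J}],\\
\mathtt{Mean}(K,T)&=\inf_{\text{policy}}\ \sup_{\text{instance}}\mathbb E[R].
\end{aligned}
$$

**Preliminaries.** Call an instance *standard with parameter $\sigma$* if its rewards lie in $[0,1]$ and $\mathbb E\,e^{\lambda(X_{j,1}-\mu_j)}\le e^{\lambda^2\sigma^2/2}$ for all $j$ and $\lambda\in\mathbb R$.

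**Lemma 2.2.** *Every bounded instance is standard with parameter $1/2$. For every $\rho<1$ there are $c>0$ and a map $\phi:\mathbb R\to[0,1]$ with the following property. Applying $\phi$ to the rewards of any Gaussian instance gives a standard instance with parameter $c\sigma$ and gaps at least $\rho c\Delta_j$.*

The leading terms of our upper bounds are proportional to $\sigma$. Letting $\rho\to1$, it therefore suffices to prove them for standard instances. In these proofs we label the arms so that $\mu_1\ge\dots\ge\mu_K$. The policy does not know this order.

Let $\varepsilon_t$ be the reward in round $t$ minus $\mu_{A_t}$. Suppose bounded weights $c_t$ are *predictable*, meaning that $c_t$ is determined before that reward is seen. On a standard instance,
$$\exp\Big(\sigma^{-2}\sum_{i\le t}\big(c_i\varepsilon_i-\tfrac12c_i^2\big)\Big)\quad\text{is a supermartingale.}\tag{1}$$
The same holds along a single stream. We also use Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $a$ with probability at most $1/a$.

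## 3 The Index Policy

The policy gives every arm a one-time credit $h>0$ and then acts greedily.

> **Algorithm 1: Greedy with credit $h$.**
>
> 1. The *index* of arm $j$ after $n$ pulls is $U_j(n)=(S_j(n)+h)/n$, with $U_j(0)=+\infty$.
> 2. In each round, pull an arm with the largest current index. Call that value the *winning index* of the round.

The index of an arm changes only when the arm is pulled. A good arm that starts badly may therefore never be tried again. A larger credit makes this less likely, but each inferior arm can waste its credit before it is abandoned. The next section quantifies both effects.

## 4 Streams and Lost Arms

Fix a standard instance and a credit $h$. For a level $\gamma\in\mathbb R$, let
$$\tau_j(\gamma)=\inf\{n\ge1:U_j(n)<\gamma\}.$$
Arm $j$ is *lost at level $\gamma$* if $\tau_j(\gamma)<\infty$. Its *deficit* is $D_j=\sup_{n\ge1}(\mu_j-U_j(n))$, so it is lost at level $\mu_j-x$ exactly when $D_j>x$. These quantities depend only on the stream of arm $j$.

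**Proposition 4.1.** *The deficits are independent and almost surely nonnegative, and $\Pr[D_j>x]\le e^{-2hx/\sigma^2}$ for all $x\ge0$. Moreover, for every integer $0\le n\le\tau_j(\gamma)$,*
$$S_j(n)\ge\gamma n-h-\max(\gamma,0).\tag{2}$$

The arms are linked through one number. Let $\Gamma$ be the smallest winning index in the $T$ rounds of Algorithm 1. It is finite because $T>K$.

**Lemma 4.2.** *The following hold for every realization of the streams.*

- *(a) Every arm $j$ has $U_j(n)\le\Gamma$ for some $1\le n\le N_j$.*
- *(b) If $\gamma\le\Gamma$, then $N_j\le\tau_j(\gamma)$ for every $j$.*
- *(c) If $\sum_j\tau_j(\gamma)\ge T$, then $\gamma\le\Gamma$.*

Write
$$d=\mu_1-\Gamma,\qquad N=\sum_{j\ge2}N_j,\qquad \Xi=\sum_{j\ge2}\xi_j(N_j).$$
Part (a) gives $d\le D_1$. Part (b) lets us sum (2) over $j\ge2$ at level $\gamma=\mu_1-y$, which yields the following bound.

**Corollary 4.3.** *For every $y\ge d$,*
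$$R\le(K-1)\big(h+1+\max(-y,0)\big)+yN+\Xi.\tag{3}$$

The noise term is $\Xi=\sum_t\mathbf 1\{A_t\ne1\}\varepsilon_t$. It has mean zero and variance at most $\sigma^2T$, and (1) gives
$$\Pr\big[\Xi\ge\sigma\sqrt{2T\ell}\,\big]\le e^{-\ell}\qquad(\ell\ge0).\tag{4}$$

## 5 The Optimal High-Probability Regret

**Theorem 5.1.** *Consider any sequence of triples $(K,T,\delta)$ such that $\delta$ is bounded away from $1$, $K/\delta\to\infty$, and $T/(K\ln(1/\delta))\to\infty$. Then*
$$\mathtt{Tail}(K,T,\delta)=(1+o(1))\,\sigma\sqrt{2(K-1)T\ln(1/\delta)}.$$

Some condition on the horizon is necessary, since regret never exceeds $T$. The upper bound rests on two finite-sample inequalities.

**Proposition 5.2.** *Run Algorithm 1 on a standard instance, and let $L>0$.*

*(a) For every $h>0$ and $\ell>0$, with probability at least $1-e^{-L}-e^{-\ell}$,*
$$R\le(K-1)(h+1)+\frac{\sigma^2TL}{2h}+\sigma\sqrt{2T\ell}.$$

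*(b) For $h=\sigma\sqrt{TL/(2(K-1))}$, with probability at least $1-\lceil4KL\rceil e^{1-L}$,*
$$R\le\sigma\sqrt{2(K-1)TL}+(K-1)(1+Kh/T).$$

Part (a) suffices when $K$ is large, because the noise term is then negligible. For fixed $K$ that term has the same order as the answer, and part (b) removes it. Large regret requires some combination of bad luck on the best arm and good luck on the others. The two groups share $T$ rounds, and we show that every such combination has probability at most about $e^{-L}$.

**Proposition 5.3.** *Fix $\eta\in(0,1)$. Far enough along any sequence in Theorem 5.1, every policy has an instance in the class on which*
$$\Pr\Big[R>(1-\eta)^{3/2}\sigma\sqrt{2(K-1)T\ln(1/\delta)}\Big]>\delta.$$

The proof starts from identical arms and raises the mean of one that is rarely pulled. It also lowers all the other means slightly. This second change is needed to obtain the right constant for fixed $K$.

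### 5.1 Guarantees for All Confidence Levels at Once

Lee and Oh (2026) showed that one policy can have regret $O(\sqrt{KT}\ln(1/\delta))$ for all small $\delta$ simultaneously, confirming a conjecture of Lattimore and Szepesvári (2020). We identify exactly which bounds of this shape are attainable with many arms.

**Corollary 5.4.** *Fix $\alpha,\beta>0$, and let $K\to\infty$ and $T/K\to\infty$. The following are equivalent.*

- *There are policies, not depending on $\delta$, such that for each fixed $\delta\in(0,1)$ and uniformly over instances, $R\le(\alpha+\beta\ln(1/\delta)+o(1))\,\sigma\sqrt{KT}$ with probability at least $1-\delta$.*
- *$\alpha\beta\ge1/2$.*

## 6 Extensions

Throughout this section $K\to\infty$ and $T/K\to\infty$. We set
$$s=\sigma\sqrt{K/T},\qquad h=\frac{sT}{2K}.$$
Then $sT=\sigma\sqrt{KT}$, and Proposition 4.1 reads $\Pr[D_j>sx]\le e^{-x}$.

### 6.1 Simple Regret

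**Theorem 6.1.** $\mathtt{Simple}(K,T)=(1+o(1))\,\sigma\sqrt{K/(eT)}$.

The upper bound uses Algorithm 1 to build a shortlist.

> **Algorithm 2: Shortlist and compare.**
>
> 1. Run Algorithm 1 for $T$ rounds. Whenever an arm reaches $\lceil T/\sqrt K\rceil$ pulls, withdraw it from play and shortlist it.
> 2. Shortlist the arm pulled in a uniformly random round of Step 1.
> 3. Shortlist $\lceil K^{7/8}\rceil$ arms drawn independently and uniformly.
> 4. Pull each shortlisted arm $\lceil T/K^{8/9}\rceil$ more times. Recommend the one with the best average over these new pulls.

At most $\sqrt K$ arms are withdrawn, so Step 1 is well defined and Step 4 takes $o(T)$ pulls. Shortening Step 1 by a factor $1-o(1)$ brings the total within the budget.

The lower bounds in this section hide one good arm among identical ones.

**Lemma 6.2.** *Fix $z>0$. Give a uniformly random arm $J$ mean $1/2+zs$ and all others mean $1/2$, with Bernoulli or Gaussian rewards according to the class. Uniformly over policies and $0\le t\le T$, any guess $\hat J$ made after $t$ pulls satisfies*
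$$\Pr[\hat J\ne J]\ge\exp\Big(-\frac{z^2t}{2T}-o(1)\Big).$$

### 6.2 Expected Regret

**Theorem 6.3.**
$$0.902\le\liminf\frac{\mathtt{Mean}(K,T)}{\sigma\sqrt{KT}}\le\limsup\frac{\mathtt{Mean}(K,T)}{\sigma\sqrt{KT}}\le1.06.$$

The upper bound is attained by Algorithm 1. Using $N\le T$ in (3) would give the constant $3/2$. To improve it, we show that the inferior arms use few rounds when the best arm has a small deficit. For $x\ge0$, define their *workload*
$$W(x)=\frac1T\sum_{j\ge2}\tau_j(\mu_1-sx).$$
It is nondecreasing in $x$ and independent of $D_1$.

**Lemma 6.4.** *Fix $0\le x<y$ and $\eta>0$. Uniformly over standard instances,*
$$\Pr\Big[W(y)<1\ \text{ and }\ W(x)>\frac1{1+2(y-x)}+\eta\Big]\to0.$$

The means do not appear in this bound. It reduces the worst case over instances to a maximization in one real variable.

## 7 Discussion

We determined the minimax constants for high-probability regret and for simple regret. In both cases the analysis follows each arm along its own stream until its index crosses a level. Three questions remain.

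**Expected regret.** We do not know whether $\mathtt{Mean}(K,T)/(\sigma\sqrt{KT})$ converges as $K$ and $T/K$ grow. Our lower bound uses a single good arm, so a learner who finds it can stop exploring. Instances with good arms of several different qualities may force more regret.

**Few arms at moderate confidence.** Theorem 5.1 does not cover the case where both $K$ and $\delta$ stay fixed. Fluctuations that our proofs treat as lower order then contribute to the leading term.

**Unknown horizons.** The credit is tuned to $T$. If it grows during play, an arm's index is no longer a function of its own stream alone. The optimal constants without knowledge of $T$ are open.

## Appendix A. Proofs from Sections 2 and 4: Streams and Lost Arms

### A.1 Proof of Lemma 2.2

The first claim is Hoeffding's lemma. For the second, choose $B>0$ with $\Pr[|Z|\le B]\ge\rho$ for $Z\sim\mathcal N(0,\sigma^2)$. Put $c=1/(1+2B)$, and let $\phi(x)$ be $c(x+B)$ clipped to $[0,1]$.

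Gaussian concentration states that a $c$-Lipschitz function $\phi$ of $X\sim\mathcal N(\mu,\sigma^2)$ satisfies $\mathbb E\,e^{\lambda(\phi(X)-\mathbb E\phi(X))}\le e^{\lambda^2c^2\sigma^2/2}$ (Boucheron et al., 2013, Theorem 5.5). So the new instance is standard with parameter $c\sigma$. For $\mu\in[0,1]$,
$$\frac{d}{d\mu}\mathbb E\,\phi(\mu+Z)=c\Pr[-B\le\mu+Z\le1+B]\ge\rho c,$$
which gives the claim about gaps. ∎

### A.2 Proof of Proposition 4.1

The deficits are functions of distinct streams, so they are independent. They are nonnegative because $U_j(n)\to\mu_j$ almost surely.

If $D_j>x$, then $\xi_j(n)<-h-xn$ for some $n$. At that $n$, the supermartingale $\exp\big(\sigma^{-2}(-2x\xi_j(n)-2x^2n)\big)$ is at least $e^{2hx/\sigma^2}$. Ville's inequality gives the tail bound.

Inequality (2) is trivial for $n=0$. For $1\le n\le\tau_j(\gamma)$ we have $S_j(n-1)+h\ge\gamma(n-1)$, either because $n=1$ or because $U_j(n-1)\ge\gamma$. Rewards are nonnegative, so $S_j(n)\ge\gamma n-h-\gamma$. ∎

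### A.3 Proof of Lemma 4.2

Let $t$ be a round whose winning index is $\Gamma$. At the start of that round, every arm has index at most $\Gamma<\infty$. This proves (a).

For (b), take $n<N_j$. Arm $j$ won some round with index $U_j(n)$, so $U_j(n)\ge\Gamma\ge\gamma$. Hence $\tau_j(\gamma)\ge N_j$.

For (c), suppose $\Gamma<\gamma$. Then each arm $j$ was pulled at least $\tau_j(\gamma)$ times before round $t$, so $\sum_j\tau_j(\gamma)\le t-1<T$. ∎

## Appendix B. Proofs from Section 5: High-Probability Regret

### B.1 Proof of Proposition 5.2

*Part (a).* Apply (3) with $y=D_1\ge0$ to get $R\le(K-1)(h+1)+TD_1+\Xi$. By Proposition 4.1, $\Pr[D_1>\sigma^2L/(2h)]\le e^{-L}$. Combine this with (4).

*Part (b).* Put
$$g=(K-1)h,\qquad b=\frac{g+h}{T}=\frac{Kh}T,\qquad m=\lceil4KL\rceil.$$
The claimed bound on regret is $r=2g+(K-1)(1+b)$. The choice of $h$ gives
$$\frac{2gh}T=\sigma^2L,\qquad b^2T=\frac{K^2\sigma^2L}{2(K-1)}\le\sigma^2KL.\tag{5}$$

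Divide $[-b,b]$ into $m$ closed intervals of length $2b/m$, and fix one of them, $[x,y]$. Let $E$ be the event that $R>r$ and the point of $[-b,b]$ nearest to $d$ lies in $[x,y]$. By a union bound, it suffices to show $\Pr[E]\le e^{1-L}$.

Let $\nu=\inf\{n\ge1:U_1(n)\le\mu_1-x\}$ and $n_1=\min(\nu,N_1)$. Give weight $-(b+x)$ to the first $\nu$ pulls of arm 1, weight $0$ to its later pulls, and weight $b-y$ to all other pulls. These weights are predictable. By (1), $\mathbb E\,e^{Y/\sigma^2}\le1$, where
$$Y=\Big[-(b+x)\xi_1(n_1)-\tfrac12(b+x)^2n_1\Big]+\Big[(b-y)\Xi-\tfrac12(b-y)^2N\Big].$$
We bound the two brackets from below on $E$.

If $x>-b$, then $d\ge x$. Lemma 4.2(a) then gives $\nu\le N_1$, so $\xi_1(n_1)\le-h-xn_1$. The first bracket is therefore at least
$$(b+x)h-\tfrac12(b^2-x^2)n_1.$$
This also holds for $x=-b$, when both expressions vanish.

If $y<b$, then $d\le y$. Inequality (3) and $R>r$ then give $\Xi\ge g-yN$. The second bracket is therefore at least
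$$(b-y)g-\tfrac12(b^2-y^2)N.$$
This also holds for $y=b$, when both expressions vanish.

Replacing $y$ by $x$ in the last expression changes it by at most $4b^2T/m$, since $g\le bT$, $N\le T$ and $|y^2-x^2|\le4b^2/m$. Now use $n_1+N\le T$ and $g+h=bT$. On $E$,
$$
\begin{aligned}
Y&\ge(b+x)h+(b-x)g-\frac T2(b^2-x^2)-\frac{4b^2T}m\\
&=\frac{2gh}T+\frac T2\Big(x-\frac{g-h}T\Big)^2-\frac{4b^2T}m\\
&\ge\sigma^2(L-1),
\end{aligned}
$$
where the last step uses (5). Markov's inequality gives $\Pr[E]\le e^{1-L}$. ∎

### B.2 Proof of Proposition 5.3

Let $P_u$ be the Bernoulli or Gaussian distribution with mean $1/2+u$, according to the class. Let $k(u)$ and $v(u)$ be the mean and variance of $\ln(dP_0/dP_u)$ under $P_0$. In the Bernoulli case,
$$k(u)=-\tfrac12\ln(1-4u^2),\qquad v(u)=\tfrac14\ln^2\frac{1+2u}{1-2u}.$$
In the Gaussian case, $k(u)=u^2/(2\sigma^2)$ and $v(u)=u^2/\sigma^2$. In both cases $k$ and $v$ are even and increasing in $|u|$, and
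$$k(u)\sim\frac{u^2}{2\sigma^2},\qquad v(u)\sim\frac{u^2}{\sigma^2}\qquad(u\to0).\tag{6}$$

*The instances.* Put
$$I=(1-\eta)\ln(1/\delta),\qquad u=\sigma\sqrt{\frac{2I}{(K-1)T}},\qquad a=1+\eta(K-1).$$
The assumptions give $Ku\to0$ and $(a-1)I\to\infty$.

Fix a policy. Write $\Pr_0$ and $\mathbb E_0$ for the instance in which every arm has distribution $P_0$. Choose $j$ with $\mathbb E_0N_j\le T/K$. Write $\Pr_1$ for the instance in which arm $j$ has distribution $P_{(K-1)u}$ and all other arms have distribution $P_{-u}$.

Let $E=\{N_j<aT/K\}$ and $p=\Pr_0[E]$. Markov's inequality gives $p\ge1-1/a$, so
$$\ln\frac1p\le\frac{1-p}p\le\frac1{a-1}.$$
In the second instance every arm other than $j$ has gap $Ku$. On $E$ its regret therefore satisfies
$$R=Ku(T-N_j)>uT(K-a)=(1-\eta)\,\sigma\sqrt{2(K-1)TI}.$$
This is the stated threshold. It remains to show that $\Pr_1[E]>\delta$.

*Change of measure.* The log-likelihood ratio of the history is $\ln(d\Pr_0/d\Pr_1)=C+M$, where
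$$C=N_j\,k((K-1)u)+(T-N_j)\,k(u).$$
Under $\Pr_0$, the remainder $M$ is a sum of martingale differences, with
$$\mathbb E_0M^2=\mathbb E_0[N_j]\,v((K-1)u)+(T-\mathbb E_0N_j)\,v(u).$$
These two expressions are affine and nondecreasing in $N_j$ and $\mathbb E_0N_j$, respectively. Since $E$ is a lower-tail event for $N_j$, we have $\mathbb E_0[N_j\mid E]\le\mathbb E_0N_j\le T/K$. Also,
$$\frac TK(K-1)^2u^2+\Big(T-\frac TK\Big)u^2=T(K-1)u^2=2\sigma^2I.$$
By (6), uniformly over policies,
$$\mathbb E_0[C\mid E]\le(1+o(1))I,\qquad \mathbb E_0M^2\le(2+o(1))I.$$

Because $\mathbb E_0M=0$, the Cauchy–Schwarz inequality gives
$$\mathbb E_0[M\mid E]=\frac{\mathbb E_0[M(\mathbf 1_E-p)]}p\le\sqrt{\frac{1-p}p\,\mathbb E_0M^2}.$$
Apply Jensen's inequality to $\Pr_1[E]=p\,\mathbb E_0[e^{-C-M}\mid E]$ to obtain
$$\ln\frac1{\Pr_1[E]}\le\frac1{a-1}+(1+o(1))I+\sqrt{\frac{(2+o(1))I}{a-1}}.$$
Since $(a-1)I\to\infty$, the right side is $(1+o(1))I$. This is eventually less than $\ln(1/\delta)$. ∎

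### B.3 Proof of Theorem 5.1

The lower bound follows from Proposition 5.3 by letting $\eta\to0$.

For the upper bound, work with standard instances by Lemma 2.2. Put $\Lambda=\ln(1/\delta)$, which is bounded away from zero. The assumptions give $K=o(\sqrt{KT\Lambda})$. We use $h=\sigma\sqrt{TL/(2(K-1))}$ for some $L\sim\Lambda$, so that
$$(K-1)h+\frac{\sigma^2TL}{2h}=\sigma\sqrt{2(K-1)TL}.$$
By passing to subsequences, we may assume that either $K\to\infty$, or $K$ is constant and $\delta\to0$.

If $K\to\infty$, use Proposition 5.2(a) with $e^{-L}=\delta(1-1/K)$ and $e^{-\ell}=\delta/K$. Then $\ell=\Lambda+\ln K=o(K\Lambda)$, so the noise term is negligible.

If $K$ is constant, use Proposition 5.2(b) with $L=\Lambda+2\ln\Lambda$. The failure probability is at most $e\lceil4KL\rceil\Lambda^{-2}\delta$, which is eventually below $\delta$. Finally, $Kh/T\to0$. ∎

### B.4 Proof of Corollary 5.4

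Suppose $\alpha\beta\ge1/2$, and take $h=\alpha\sigma\sqrt{T/K}$. Apply Proposition 5.2(a) with $e^{-L}=\delta(1-1/K)$ and $e^{-\ell}=\delta/K$. With probability at least $1-\delta$,
$$R\le\Big(\alpha+\frac{\ln(1/\delta)}{2\alpha}+o(1)\Big)\sigma\sqrt{KT},$$
and $1/(2\alpha)\le\beta$. For the Gaussian class, first clip as in Appendix A.1, with $B\to\infty$ and $B=o(\sqrt{T/K})$. This multiplies the bound by $1+o(1)$ and replaces the additive term $K-1$ by $(K-1)(1+2B)=o(\sqrt{KT})$.

Conversely, apply Theorem 5.1 with $\ln(1/\delta)=\alpha/\beta$. It forces $2\alpha\ge\sqrt{2\alpha/\beta}$, that is, $\alpha\beta\ge1/2$. ∎

## Appendix C. Proofs from Section 6: Extensions

### C.1 Proof of Lemma 6.2

Consider a null model in which all arms have distribution $P_0$ and $J$ is uniform and independent of everything else. There $\hat J\ne J$ has probability $p=1-1/K$. Let $q$ be its probability in the model of the lemma.

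By the chain rule, the relative entropy of the null model with respect to that model, after $t$ pulls, is $tk(zs)/K$. The data-processing inequality gives
$$\frac{t\,k(zs)}K\ge p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}\ge p\ln\frac1q-H(p),$$
where $H$ is binary entropy. Now $p\to1$ and $H(p)\to0$. By (6), $k(zs)/K=(1+o(1))z^2/(2T)$. ∎

### C.2 Proof of Theorem 6.1

The lower bound is Lemma 6.2 with $z=1$ and $t=T$.

For the upper bound, run Algorithm 2 on a standard instance. Let $G$ be the smallest gap on the shortlist, and let $n=\lceil T/K^{8/9}\rceil$. The recommended arm has gap at most $G$ plus twice the largest estimation error in Step 4. By the sub-Gaussian maximal inequality, that error has expectation at most $\sigma\sqrt{2\ln(2K)/n}=o(s)$. So it suffices to bound $\mathbb E\,G$.

Let $R$, $N_j$ and $\Xi$ refer to Step 1, and let $F$ be the event that arm 1 is not withdrawn. Outside $F$ we have $G=0$. On $F$, arm 1 is always available, so every winning index is at least $\mu_1-D_1$. Hence $N_j\le\tau_j(\mu_1-D_1)$ for all $j$, and (2) gives
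$$R\le K(h+1)+TD_1+\Xi\qquad\text{on }F.\tag{7}$$
In particular, $\mathbb E[R\mathbf 1_F]=O(sT)$.

Let $m=\lceil K^{1/4}\rceil$ and $z=\Delta_m/s$. Step 3 misses all of the arms $1,\dots,m$ with probability at most $e^{-K^{1/8}}$, independently of Steps 1 and 2. If it does, we bound $G$ by the gap of the arm from Step 2, whose conditional mean is $R/T$. Therefore
$$\mathbb E\,G\le sz\Pr[F]+e^{-K^{1/8}}\,\frac{\mathbb E[R\mathbf 1_F]}T=sz\Pr[F]+o(s).$$

Fix $\eta\in(0,1/2)$. Arms $1,\dots,m$ receive at most $m\lceil T/\sqrt K\rceil=o(T)$ pulls in Step 1. So eventually $R\ge(1-\eta)zsT$, and also $K(h+1)\le(1/2+\eta)sT$. By (7), the event $F$ then implies
$$D_1/s\ge(1-2\eta)z-\tfrac12-\eta\qquad\text{or}\qquad\Xi\ge\eta zsT.$$
Proposition 4.1 and (4) give
$$z\Pr[F]\le ze^{1/2+\eta-(1-2\eta)z}+ze^{-\eta^2z^2K/2}\le\frac{e^{\eta-1/2}}{1-2\eta}+\frac1{\eta\sqrt K}.$$
This bound is uniform over instances. Let $K\to\infty$ and then $\eta\to0$. ∎

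### C.3 Proof of Lemma 6.4

Put $w=s(y-x)$ and $u_0=Kh/T=s/2$. For $j\ge2$ let
$$a_j=\tau_j(\mu_1-sx),\qquad b_j=\tau_j(\mu_1-sy),\qquad u_j=\Delta_j-sy.$$
Work on the event $W(y)<1$, where $a_j\le b_j<\infty$. Inequality (2) and the definition of $b_j$ give
$$\xi_j(a_j)\ge(u_j+w)a_j-h-1,\qquad \xi_j(b_j)\le u_jb_j-h.$$
Subtracting,
$$\xi_j(a_j)-\xi_j(b_j)\ge wa_j-u_j(b_j-a_j)-1.$$

Define $Z_j=\alpha_j\xi_j(a_j)+\beta_j\big(\xi_j(a_j)-\xi_j(b_j)\big)$, with the deterministic coefficients
$$(\alpha_j,\beta_j)=\begin{cases}\big(w,\ \max(2u_0-u_j,0)\big),&u_j\ge0,\\[2pt]\big(0,\ (u_0+w)^2/w\big),&u_j<0.\end{cases}$$
They are nonnegative, and $\alpha_j+\beta_j\le Cs$ for a constant $C$ depending only on $y-x$. We claim that
$$Z_j\ge(u_0+w)^2a_j-u_0^2b_j-wh-Cs.\tag{8}$$
If $u_j<0$, then $Z_j\ge\beta_j(wa_j-1)$, which implies (8). If $u_j\ge0$, then
$$Z_j\ge w(u_j+\beta_j+w)a_j-\beta_ju_j(b_j-a_j)-wh-Cs.$$
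In this case (8) follows from $u_j+\beta_j\ge2u_0$ and $\beta_ju_j\le u_0^2$.

Sum (8) over $j\ge2$, using $\sum_jb_j<T$ and $Kh=u_0T$. Dividing by $(u_0+w)^2T\ge s^2T/4$ gives
$$W(x)\le\frac{u_0}{u_0+w}+\frac{4\,|\sum_jZ_j|}{s^2T}+\frac{4CK}{sT}.\tag{9}$$
The first term equals $1/(1+2(y-x))$, and the last tends to zero.

For the middle term, read the streams of arms $2,\dots,K$ in turn, each up to entry $b_j$, and stop after at most $T$ readings in total. Give the centered entry $X_{j,n}-\mu_j$ weight $\alpha_j$ if $n\le a_j$ and weight $-\beta_j$ otherwise. These weights are predictable, so the weighted sum $Z$ satisfies $\mathbb E Z^2\le C^2s^2\sigma^2T$. On the event $W(y)<1$, we have $Z=\sum_jZ_j$. Finally,
$$\mathbb E\Big[\Big(\frac Z{s^2T}\Big)^2\Big]\le\frac{C^2\sigma^2}{s^2T}=\frac{C^2}K\to0.$$
Chebyshev's inequality and (9) complete the proof. ∎

### C.4 Proof of Theorem 6.3

*Lower bound.* In Lemma 6.2, treat $A_{t+1}$ as a guess made after $t$ pulls. Averaged over $J$, the expected regret is at least
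$$(1-o(1))\,zs\sum_{t=0}^{T-1}e^{-z^2t/(2T)}=(1-o(1))\,sT\cdot\frac{2(1-e^{-z^2/2})}z.$$
At $z=1.6$, the last factor exceeds $0.902$.

*Reduction to one variable.* Run Algorithm 1 on a standard instance, and put $V=\max(d,0)\,N/(sT)$. Taking expectations in (3) gives
$$\frac{\mathbb E R}{sT}\le\frac12+\mathbb E V+o(1).$$
By Proposition 4.1, on an enlarged probability space there is a mean-one exponential variable $X\ge D_1/s$ that is independent of the streams of arms $2,\dots,K$. Since $d\le sX$, we have $V\le X$. Lemma 4.2(b) also gives $N/T\le W(X)$.

Fix $\eta>0$ and a positive multiple $B$ of $\eta$, and consider the grid $\{0,\eta,\dots,B\}$. Let $\mathcal G$ be the event that the bad event of Lemma 6.4 occurs for no pair of grid points. Then $\Pr[\mathcal G]\to1$ uniformly over instances.

Let $Y$ be the first grid point with $W(Y)\ge1$, or $B+\eta$ if there is none. Put $z=\max(Y-2\eta,0)$. Both $\mathcal G$ and $z$ are determined by the streams of arms $2,\dots,K$, so they are independent of $X$.

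Suppose that $\mathcal G$ holds and $X\le B$. Then $d\le sY$: this follows from Lemma 4.2(c) if $Y\le B$, and from $d\le sX$ otherwise. Hence
$$\max(d,0)/s\le\min(X,z)+2\eta.$$
If moreover $X<z$, round $X$ up to a grid point $x\le z$ and let $y=z+\eta=Y-\eta$. Then $x<y$, $W(y)<1$ and $y-x\ge z-X$. On $\mathcal G$ this gives
$$\frac NT\le W(x)\le\frac1{1+2(z-X)}+\eta.$$
Together with $N\le T$, these bounds show that on $\mathcal G\cap\{X\le B\}$,
$$V\le\psi_z(X)+2\eta+\eta X,\qquad\text{where }\ \psi_z(x)=\frac{\min(x,z)}{1+2\max(z-x,0)}.$$

Elsewhere we use $V\le X$, which contributes at most $(B+1)e^{-B}+o(1)$ to $\mathbb E V$. Condition on $z$, take the limit, and then let $\eta\to0$ and $B\to\infty$. We obtain
$$\limsup\ \sup_{\text{instance}}\frac{\mathbb E R}{sT}\le\sup_{z\ge0}\Big(\frac12+\mathbb E\,\psi_z(X)\Big).$$

*The maximization.* Put $\theta=z+1/2$. Then $\frac12+\psi_z(x)$ equals $\theta/(2(\theta-x))$ for $x<z$ and equals $\theta$ for $x\ge z$. The quantity to maximize is therefore
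$$f(\theta)=\theta e^{-\theta}\Big(\sqrt e+\frac12\int_{1/2}^\theta\frac{e^v}v\,dv\Big),\qquad\theta\ge\tfrac12.$$
It satisfies $f'(\theta)=\frac12-(1-1/\theta)f(\theta)$. Wherever $f=1.06$, the derivative is $1.06/\theta-0.56$. This is positive before $\theta_0=53/28$ and negative after it. So if $f$ reaches $1.06$ anywhere, then $f(\theta_0)\ge1.06$.

However, $\theta_0e^{-\theta_0}<0.2852$, $\sqrt e<1.649$, and
$$\int_{1/2}^{\theta_0}\frac{e^v}v\,dv=\ln(2\theta_0)+\sum_{n\ge1}\frac{\theta_0^n-2^{-n}}{n\cdot n!}=4.114\ldots<4.12.$$
Thus $f(\theta_0)<0.2852\times3.709<1.06$, and so $f<1.06$ everywhere. Lemma 2.2 transfers the bound to the Gaussian class. ∎
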